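# The Sobolev Diameter of the Group of Hamiltonian Diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the diameter of the Hamiltonian group of a closed symplectic manifold in the right-invariant $W^{s,p}$ metrics of positive order $s$, where $1<p\le 2$. In dimension at least eight, the diameter is finite if and only if $s<1$ and the fundamental group is finite. For $\mathbb{CP}^n$, in every dimension, it is finite if and only if $s<1$ and $(1+s)p\le n$. For these metrics, which include all Riemannian $H^s$ metrics of positive order, this settles a problem raised by Bauer and Maor. The proof takes place in the completion of the group.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Shears. 4. Piecewise Smooth Elements of the Completion. 5. Permutations of Cells. 6. The Diameter of the Hamiltonian Group. 7. Sharpness of the Hypotheses.

## 1. Introduction

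Let $(M,\omega)$ be a closed, connected symplectic manifold of dimension $2n$. An isotopy of $M$ with velocity field $X_t$ has $W^{s,p}$ length $\int_0^1\|X_t\|_{W^{s,p}}\,dt$. Minimizing over Hamiltonian isotopies gives a right-invariant distance on the group $\operatorname{Ham}(M)$. For $p=2$ it is the distance of a weak Riemannian metric, the $H^s$ metric. We prove the following result on its diameter.

**Theorem.** *Let $s>0$ and $1<p\le2$.*

1. *If $\pi_1(M)$ is finite, $s<1$ and $(1+s)p\le n$, then $\operatorname{Ham}(M)$ has finite $W^{s,p}$ diameter.*
2. *If $\pi_1(M)$ is infinite or $s\ge1$, the diameter is infinite.*
3. *If $M=\mathbb{CP}^n$ and $(1+s)p>n$, the diameter is infinite.*

*In particular, if $\dim M\ge8$, the diameter is finite if and only if $s<1$ and $\pi_1(M)$ is finite.*

The substance of the theorem is part (1). The other two parts are short deductions from known obstructions. When $\pi_1(M)$ is finite, $\operatorname{Ham}(M)$ is the whole identity component of the symplectomorphism group. In dimensions four and six, we decide the range $n/p-1<s<1$ only for $\mathbb{CP}^n$ and for infinite $\pi_1(M)$.

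The diameter problem goes back to Shnirelman [Sh], who proved that the volume-preserving diffeomorphisms of the three-dimensional cube form a group of finite $L^2$ diameter. The symplectic results have pointed in the opposite direction. Eliashberg and Ratiu [ER] proved that the $L^p$ diameter is infinite for compact exact symplectic manifolds. Brandenbursky and Kędra [BK] obtained lower bounds from the fundamental group, and Brandenbursky and Shelukhin [BS] proved that the $L^p$ diameter is infinite for $S^2$, the last remaining surface.

Metrics of positive order were taken up by Bauer and Maor [BM]. They showed that the diameter of the full diffeomorphism group of a sphere is first zero, then finite, and then infinite as the order grows. Their constructions depend on changing volume. Among their open questions, they ask for an extension of the analysis to $W^{s,p}$ metrics on symplectomorphisms, and whether the three regimes can occur there. The distance on $\operatorname{Ham}(M)$ is known to vanish at sufficiently negative orders [BHP]. The theorem shows that a finite regime exists at positive order and determines where it ends.

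We now outline the paper.

In Section 2, we introduce the completion $\hat G$ of the universal cover of $\operatorname{Ham}(M)$. We also describe a bundle that records the action and the Maslov index of a trajectory.

In Section 3, we estimate the shears $\sigma_a(x,y)=(x,y+\nabla a(x))$ in action-angle coordinates. The estimate on which everything else depends is the following.

**Proposition.** *Let $0<s<1$. Suppose that $|D^ja|\le C_j\epsilon^{1-j}$ for all $j\geq 0$. Then the distance from $\sigma_a$ to the identity is bounded independently of $\epsilon$. If $a$ is also supported in a slab of width $\delta\ge\epsilon$, the distance is at most $C\delta^{(1-s)/4}$.*

The flow of $a$ itself can have length of order $\delta^{1/p}\epsilon^{-s}$. When $sp>1$, this diverges even for $\delta=\epsilon$. The proposition nevertheless puts discontinuous, piecewise linear shears in the completion.

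In Section 4, we study the group generated by these shears and by smooth maps. We show that an element of this group is determined, modulo the center of $\hat G$, by its behavior away from finitely many hypersurfaces. This is where the full strength of the condition $(1+s)p\le n$ is needed.

In Section 5, we realize permutations of small cells by elements of uniformly bounded norm.

In Section 6, we show that these elements are dense, and we remove the central ambiguity by writing a dense set of them as products of two commutators. This proves part (1). Parts (2) and (3) are proved in Section 7.

Several techniques come from earlier work. Permutations of small cubes were used to bound distances in [Sh]. Splitting a map into sparse pieces and squeezing each piece by a conjugation is used in [JM]. The summability of dyadic rearrangements at orders $s<1$ is familiar from mixing and unmixing [ACM, YZ]. Generation by shears was studied in [BT]. The last step adapts a commutator identity from [BIP].

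## 2. Preliminaries

### 2.1. Notation and Conventions

**Convention 2.1.** Until the end of Section 6, $\pi_1(M)$ is finite and
$$0<s<1,\qquad 1<p\le2,\qquad (1+s)p\le n .$$
In particular $n\ge2$.

Darboux coordinates are written $z=(x,y)$. We put $z_1=(x_1,y_1)$ and let $z'=(x',y')$ denote the remaining coordinates. Hamilton's equations are $\dot x=-H_y$, $\dot y=H_x$. The flow of $H$ is $\phi_H^t$, and $\phi_H=\phi_H^1$. We write $[g,h]=ghg^{-1}h^{-1}$.

Fix a large integer $R$, depending only on $n$, and put
$$\mathbb A=(-R,R)^n\times(\mathbb R/2R\mathbb Z)^n .$$
Multiplying $\omega$ by a constant changes neither the group nor the metric. We may therefore assume that $M$ contains a Darboux ball as large as we need, and in particular a copy of $\overline{\mathbb A}$.

We use the standard fact that Hamiltonian isotopies act transitively on finite collections of germs of Darboux charts at distinct points. The homotopy classes of the paths of these points can be prescribed, and the isotopy can be supported near the paths. In particular, every Darboux chart agrees near its center with a symplectic embedding of $\overline{\mathbb A}$.

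### 2.2. The Group and its Completion

Let $G$ be the universal cover of $\operatorname{Ham}(M)$, and let $\|g\|$ be the infimum of the lengths of the paths representing $g$. For open $V\subset M$, let $G(V)$ be the subgroup generated by Hamiltonians with compact support in $V$. We have
$$\|gh\|\le\|g\|+\|h\|,\qquad \|g^{-1}\|=\|g\|,\qquad \|hgh^{-1}\|\le C_h\|g\|,$$
so $\|\cdot\|$ defines a group topology.

Let $\hat G$ be the Hausdorff completion of $G$ for the pseudometric $\|gh^{-1}\|+\|g^{-1}h\|$. This is the Raĭkov completion, and it is a topological group [AT, §3.6]. The function $\|\cdot\|$ extends continuously to $\hat G$. We use the same letter for an element of $G$ and its image in $\hat G$.

The same definitions apply to compactly supported isotopies of $\mathbb A$ or of a Euclidean ball. Conformally symplectic embeddings of the closures of these domains induce continuous homomorphisms of the completions.

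We need two estimates. Both follow by interpolation between $L^p$ and $W^{1,p}$. If $|X|\le v$ and $|DX|\le v/w$, where $w\le1$, then
$$\|X\|_{W^{s,p}}\le C\,v\,w^{-s}\operatorname{Vol}(\operatorname{supp}X)^{1/p}.\tag{2.1}$$
Next, let $g_i$ belong to the completed group of a fixed ball $D$ about the origin. Let $g_i'$ be the copy of $g_i$ on $q_i+\ell D$, where the balls $q_i+2\ell D$ are disjoint and lie in a fixed Darboux chart. Then
$$\Big\|\prod_i g_i'\Big\|\le C\,\ell^{\,1-s+2n/p}\Big(\sum_i\|g_i\|^p\Big)^{1/p}.\tag{2.2}$$
To see this, interpolate the linear map $(X_i)\mapsto\sum_i\ell\,(\chi X_i)((z-q_i)/\ell)$, where $\chi$ is a cutoff equal to $1$ on $D$. Then run all the paths simultaneously at constant speed. If the balls have only bounded overlap, we split them into boundedly many disjoint families, and (2.2) holds for a suitable order of the factors.

### 2.3. Closed Subgroups

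**Lemma 2.2.** *Let $K\subset\hat G$ be a closed subgroup, and let $\mathfrak k$ be the set of $H\in C^\infty(M)$ whose flow lies in $K$.*

1. *If there are $k_\tau\in K$ with $\|\phi_H^{-\tau}k_\tau\|=o(\tau)$ as $\tau\downarrow0$, then $H\in\mathfrak k$.*
2. *The set $\mathfrak k$ is a Lie algebra, closed in $C^\infty(M)$ for the $W^{1+s,p}$ norm. If $H_t\in\mathfrak k$ for all $t$, then $\phi_H\in K$.*
3. *The commutator subgroup of a dense subgroup of $\hat G$ is dense.*

*Proof.* Write $k_\tau=\phi_H^\tau e$, with $\tau=t/m$. Then $\phi_H^{-t}k_\tau^m$ is a product of $m$ conjugates of $e$ by maps $\phi_H^u$ with $|u|\le t$. Its norm is at most $Cm\|e\|$, which tends to zero. This proves (1). Applying (1) to products and commutators of flows shows that $\mathfrak k$ is a Lie algebra.

The path $(\phi_H^t)^{-1}\phi_{H'}^t$ is generated by $(H'-H)\circ\phi_H^t$. Hence
$$H'\to H\text{ in }L^1([0,1],W^{1+s,p})\quad\Longrightarrow\quad\phi_{H'}\to\phi_H.\tag{2.3}$$
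This gives the closedness in (2). Approximation by Hamiltonians that are piecewise constant in time gives the rest of (2).

In (3), the closure of the commutator subgroup contains all commutators of $\hat G$. By (1), its Lie algebra contains all Poisson brackets. These span the functions of mean zero, so (2) applies. ∎

**Definition 2.3.** The *exceptional set* $E(K)$ of a closed subgroup $K$ is the closed set of points that have no neighborhood $V$ with $G(V)\subset K$.

By Lemma 2.2 and a partition of unity,
$$G(M\setminus E(K))\subset K.\tag{2.4}$$

### 2.4. The Bundle of Phases

Let $\operatorname{Fr}$ be the symplectic frame bundle of $M$, with a base frame $e_*$. The *area* of a homotopy in $\operatorname{Fr}$ is the integral of $\omega$ over its projection to $M$.

**Definition 2.4.** Let $\mathcal L$ be the set of pairs $(\alpha,t)$, where $\alpha$ is a path in $\operatorname{Fr}$ starting at $e_*$ and $t\in\mathbb R$. We identify $(\alpha_0,t)$ with $(\alpha_1,t+c)$ whenever there is a homotopy from $\alpha_0$ to $\alpha_1$ with fixed ends and area $c$. The endpoint map sends $\mathcal L$ to $\operatorname{Fr}$. The fiber $\Pi$ over $e_*$ is a group under concatenation, and it acts simply transitively on every fiber.

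No topology on $\mathcal L$ will be needed. We write $l*\alpha$ for the result of appending a path $\alpha$ to $l\in\mathcal L$. Adding a constant to $t$ is called a *shift*.

The kernel $\Pi_0$ of $\Pi\to\pi_1(M)$ is central and has finite index. It is the image of $\mathbb R\times\mathbb Z$, where $\mathbb Z=\pi_1(Sp(2n))$, and we write its elements as $(t,k)$. The universal cover of $M$ is closed and symplectic, so by the Hurewicz theorem there is a sphere $u$ with $\omega(u)>0$. Lifting $u$ to a disc in $\operatorname{Fr}$ gives the relation $(\omega(u),\pm c_1(u))=0$ in $\Pi_0$. Therefore
$$\text{every element of }\Pi_0\text{ has the form }(t,k)\text{ with }|t|\le\omega(u).\tag{2.5}$$

Let $f:V\to M$ be a symplectic embedding of a simply connected open set. A *lift* of $f$ is a $\Pi$-equivariant map $\tilde f:\mathcal L|_V\to\mathcal L$ over $Df$ such that
$$\tilde f(l*\alpha)=\tilde f(l)*(Df\circ\alpha)\tag{2.6}$$
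for all paths $\alpha$ in $\operatorname{Fr}|_V$. A loop in $\operatorname{Fr}|_V$ acts by the central element given by its area and Maslov index, and $f$ preserves both. So the value of a lift at one point can be chosen freely in the appropriate fiber, and it determines the lift. A lift singles out a homotopy class of paths from $z$ to $f(z)$. Two lifts with the same class differ by an element of $\Pi_0$.

A Hamiltonian $H$ acts on $\mathcal L$ by appending the trajectory of the end frame and adding $\int_0^1H_\tau(\phi_H^\tau z)\,d\tau$ to $t$. We orient homotopies so that, by Stokes' theorem, this map agrees up to a shift with
$$(\alpha,t)\mapsto(\beta*(D\phi_H\circ\alpha),t),$$
where $\beta$ is the trajectory of $e_*$. Thus $G$ acts on $\mathcal L$ up to shifts. The action is $\Pi$-equivariant and satisfies (2.6) for all paths in $\operatorname{Fr}$. Elements of $G(V)$ act trivially outside $V$.

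These definitions also apply to $\mathbb R^{2n}$, where $\Pi=\mathbb R\times\mathbb Z$. The *standard lift* of a translation is the action of the linear Hamiltonian that generates it. Rescaling by $\ell$ changes $(t,k)$ to $(\ell^2t,k)$.

## 3. Shears

In this section we work in $\mathbb A$. For a smooth function $a$ supported in $[-2,2]^n$, let $\sigma_a$ be the time-one map of the Hamiltonian $a(x)$. Note that $\sigma_{a+b}=\sigma_a\sigma_b$. We first estimate maps supported in thin boxes. We then deduce estimates for smooth shears, and finally pass to piecewise linear ones. Put $\nu=(1-s)/4$.

### 3.1. Layers of Thin Boxes

**Definition 3.1.** For $0<\epsilon\le\lambda\le1$, a *box of shape* $(\epsilon,\lambda)$ is a translate of $(0,\epsilon)^n\times(0,\lambda)^n$. The diagonal affine map from $(0,1)^{2n}$ to such a box is conformally symplectic, so it transplants compactly supported Hamiltonian flows. A *layer* is a product of transplanted time-one maps over finitely many disjoint boxes of one shape.

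We always assume that the Hamiltonians on $(0,1)^{2n}$ obey a fixed $C^2$ bound, and that the boxes lie in a fixed cube $[-\rho,\rho]^{2n}$. Constants may depend on these data.

The idea is to make the boxes rounder by conjugating with baker's maps. A smooth baker's map needs gaps, so at each step the layer must be split into several classes. However, the number of classes does not depend on how much the map stretches.

Put $A=64^n$, and fix an integer $B$ with $B^{1-s}\ge A^2$. In the plane, consider the disjoint columns
$$[4j/B,(4j+2)/B]\times[0,2],\qquad 0\le j<B,$$
and the corresponding rows, obtained by exchanging the two factors. By Moser's theorem, there is a Hamiltonian diffeomorphism supported in $(-1,5)^2$ that maps each column onto its row by an affine map with linear part $(x,y)\mapsto(Bx,y/B)$.

For $m\le n$, take the product of $m$ copies of this isotopy and cut off its Hamiltonian outside $[-1,5]^{2m}$, with support in $(-2,6)^{2m}$. Repeat it with period $8$ in each coordinate. Finally, rescale by $(x,y)\mapsto(wx,\lambda y)$, where $w\le\lambda$. We call any translate of the result a *baker array of size* $(w,\lambda)$. Its velocity satisfies $|X|\le C\lambda$ and $|DX|\le C\lambda/w$.

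Suppose $\epsilon\le w/B$. Then there are at most $A$ baker arrays such that every box of shape $(\epsilon,\lambda)$ in $\mathbb R^{2m}$ lies in a product of columns of one of them. Indeed, before rescaling it suffices to use the offsets $\{0,1,2,3\}/B+\{0,4\}$ in each $x_i$ and $\{0,\dots,7\}$ in each $y_i$. When we apply an array, we keep only the periods that contain one of our boxes.

**Lemma 3.2.** *A layer of shape $(\epsilon,\lambda)$ has norm at most $C\lambda^{1-s}$.*

*Proof.* If $B^2\epsilon>\lambda$, this follows directly from (2.1). Otherwise, split the layer into $A$ layers, each lying in the columns of one baker array of size $(\lambda,\lambda)$. The array has norm at most $C\lambda^{1-s}$, and it conjugates its layer to a layer of shape $(B\epsilon,\lambda/B)$. Iterating gives the bound
$$C\sum_{j\ge0}A^j(\lambda B^{-j})^{1-s}\le C\lambda^{1-s}.$$
All isotopies used are supported within $16\lambda$ of the original boxes in each coordinate. ∎

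**Lemma 3.3.** *A layer of shape $(\epsilon,1)$ whose boxes lie in $\{|x_1|\le\delta\}$ has norm at most $C\delta^\nu$.*

*Proof.* We first sweep the slab into a thin tube of codimension two. Inside that tube, even macroscopic baker's maps are cheap.

We may assume that $\delta$ is small. Choose $\mu=B^{-J}$ with $\mu^2/B^2<2\delta\le\mu^2$. Then $\epsilon\le\mu^2$. Put $T=2\rho+1$, and let $\beta:\mathbb R\to[0,1]$ be a smooth function supported in $[-T-2,0]$ and equal to $1$ on $[-T-1,-1]$. On the $y_1$-line, consider the vector field
$$\xi_t(y_1)=(1-\mu)\,\beta\big((y_1+\rho-t)/\mu\big),\qquad 0\le t\le T .$$
In the moving coordinate $u=y_1+\rho-t$, its flow is $\dot u=-v(u)$, where $v(u)=1-(1-\mu)\beta(u/\mu)\in[\mu,1]$.

A point with $|y_1|\le\rho$ starts where $v=1$. It reaches $u=0$ by time $2\rho$, and $u=-\mu$ by time $T$. It then spends time at least $T$ in the region where $v=\mu$. The spatial derivative of the flow at this point is $v(u(t))$. So this derivative always lies in $[\mu,1]$, and it equals $\mu$ at time $T$.

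The Hamiltonian $x_1\xi_t(y_1)$ lifts this flow to the $z_1$-plane. It keeps our boxes in $\{|x_1|\le\mu\}$, and its time-$T$ map is affine on them, with linear part $(x_1,y_1)\mapsto(x_1/\mu,\mu y_1)$. Multiply the Hamiltonian by fixed cutoffs in $x_1/\mu$ and in $z'$, equal to $1$ along the trajectories of the boxes. The resulting field has $|X|\le C$ and $|DX|\le C/\mu$, and at each time its support has volume at most $C\mu^2$. By (2.1), the length of this isotopy is at most
$$C\mu^{2/p-s}\le C\mu^{1-s}.$$
This is where we use $p\le 2$.

After conjugation by this map, the $z_1$-projections of the boxes lie in a square of side $C\mu$. We now carry out $J$ baker steps in the variables $z'$. At step $j=0,\dots,J-1$, the $z'$-projections of the boxes have shape $(B^j\epsilon,B^{-j})$, and $B^j\epsilon\le\mu/B$. We may therefore use arrays of size $(\mu,B^{-j})$. We multiply their Hamiltonians by a cutoff in $z_1$ at scale $\mu$, equal to $1$ near the square. By (2.1), each of these maps has norm at most $CB^{-j}\mu^{1-s}$.

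After these steps we have at most $A^J$ layers of shape $(\epsilon/\mu,\mu)$. By Lemma 3.2, the original layer has norm at most
$$C\mu^{1-s}\Big(\sum_{j<J}A^jB^{-j}+A^J\Big)\le C\mu^{(1-s)/2}\le C\delta^\nu.\qquad∎$$

### 3.2. Smooth Shears

**Proposition 3.4.** *Let $\epsilon\le\lambda$ and $1/\lambda\in\mathbb N$. Suppose $|D^ja|\le C_j\lambda\epsilon^{1-j}$ for all $j\ge0$. Then*
$$\|\sigma_a\|\le C\lambda^{1-s}.$$
*If $\lambda=1$ and $a$ is supported within distance $\delta\ge\epsilon$ of a hyperplane, then $\|\sigma_a\|\le C\delta^\nu$.*

*Proof.* In the coordinates $(x/\epsilon,y/\lambda)$, the flow has Hamiltonian $h=a/(\lambda\epsilon)$, all of whose derivatives are bounded. Cover its support by boundedly many families of disjoint open unit cubes. For the second statement, align the cubes with local coordinates $(Ox,Oy)$, $O\in O(n)$, in which the hyperplane is a level set of $x_1$. Choose a partition of unity $\chi_j$ with bounded derivatives, such that $\chi_j$ is supported in the cubes of the $j$th family and at a definite distance from their boundaries.

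Put $h_j=(\chi_1+\dots+\chi_j)h$. The path $\phi_{h_{j-1}}^{-t}\phi_{h_j}^t$ is generated by $(\chi_jh)\circ\phi^t_{h_{j-1}}$. For $t\le1/N$, with $N$ bounded, this Hamiltonian is bounded in $C^2$. It is supported in those cubes of the $j$th family that meet the support of $h$.

Thus $\sigma_a=(\phi_h^{1/N})^N$ is a product of boundedly many layers of shape $(\epsilon,\lambda)$. After a further bounded splitting, each layer lies in a coordinate cube whose size depends only on $n$. Since $R$ is large, the constructions of Lemmas 3.2 and 3.3 fit inside $\mathbb A$, and the result follows. ∎

### 3.3. Piecewise Linear Shears

A *PL function* will mean a continuous function supported in $[-1,1]^n$ that is affine on each of finitely many polytopes covering this cube. The *mesh of size $r$* is the triangulation of $\mathbb R^n$ cut out by the hyperplanes $x_i\in r\mathbb Z$ and $x_i-x_j\in r\mathbb Z$.

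Write $a^\epsilon$ for the convolution of $a$ with a fixed even mollifier of radius $\epsilon$. In the next proposition, $r$ and $\epsilon$ are negative powers of $2$.

**Proposition 3.5.**

1. *For every PL function $a$, the shears $\sigma_{a^\epsilon}$ converge in $\hat G$ as $\epsilon\to0$. We denote the limit by $\sigma_a$.*
2. *Let $a$ be PL on the mesh of size $r$, with bounded Lipschitz constant and with support in $\{|x_1|\le2r\}$. Then $\|\sigma_{a^\epsilon}\|\le Cr^\nu\log(1/r)$ for all $\epsilon\le r$.*
3. *Let $a\in C_c^\infty((-1,1)^n)$. If $a_r$ is PL on the mesh of size $r$, with vertex values within $r^2$ of those of $a$, then $\sigma_{a_r}\to\sigma_a$ as $r\to0$.*

*Proof.* (1) Put $b_\epsilon=a^\epsilon-a^{2\epsilon}$. Then $|D^jb_\epsilon|\le C_j\epsilon^{1-j}$, and $b_\epsilon$ is supported within $2\epsilon$ of finitely many hyperplanes. A partition of unity at scale $\epsilon$ splits it into one summand for each hyperplane. Proposition 3.4 gives $\|\sigma_{b_\epsilon}\|\le C\epsilon^\nu$. These bounds are summable. Since the shears commute, the sequence is Cauchy for the pseudometric defining $\hat G$.

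On the mesh of size $r$, and for $\epsilon\le r$, there are $O(1/r)$ hyperplanes, and boundedly many of them pass within $C\epsilon$ of any point. For functions with bounded Lipschitz constant, the same argument therefore gives
$$\|\sigma_{b_\epsilon}\|\le Cr^{-1}\epsilon^\nu.\tag{3.1}$$

(2) Proposition 3.4, with $\delta=Cr$, bounds both $\|\sigma_{a^r}\|$ and each $\|\sigma_{b_\epsilon}\|$ by $Cr^\nu$. Use this bound for the first $O(\log(1/r))$ values of $\epsilon$, and use (3.1) for the rest.

(3) The function $a-a_r$ is $O(r^2)$ and has Lipschitz constant $O(r)$. Hence $a-(a_r)^r$ and $(a_r)^\epsilon-(a_r)^{2\epsilon}$ satisfy the hypothesis of Proposition 3.4 with $\lambda=r$, at scales $r$ and $\epsilon$ respectively. Combining this with (3.1) as before gives $\|\sigma_{a_r}\sigma_a^{-1}\|\le Cr^{1-s}\log(1/r)$. ∎

## 4. Piecewise Smooth Elements of the Completion

A product of smooth maps and PL shears can be the identity away from some hypersurfaces, while its approximations remain very complicated near them. The goal of this section is to show that such a product is central in $\hat G$, provided its phases are trivial as well. We begin by showing that a hypersurface with a hole cannot be an exceptional set.

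### 4.1. Hypersurfaces with Holes

**Lemma 4.1.** *Let $K\subset\hat G$ be a closed subgroup, $W\subset M$ an open set, and $S\subset W$ a connected embedded hypersurface. If $E(K)\cap W\subset S$, then $E(K)\cap W$ is either empty or equal to $S$.*

*Proof.* Write $E=E(K)$. If the claim fails, some $o\in E\cap S$ lies in the closure of $S\setminus E$. We will use a cheap shear to slide almost all of $S$ near $o$ into the hole.

Choose a Darboux cube in $W$, centered at $o$, in which $S=\{x_1=0\}$. After shrinking it, we may assume that it extends to an embedding of $\overline{\mathbb A}$. There is a point $(x_1,y_1,z')=(0,c,w)\notin E$ as close to $o$ as we wish.

For small $\rho$, put $\Sigma=\{x'=0,\ |y'|_\infty=\rho\}\subset\mathbb R^{2n-2}$. This set has codimension $n\ge2$, so its complement in a ball is connected. Translate $\Sigma\cup\{0\}$ by $w$, and then move the point $w$ back to $0$ in the complement of $\Sigma+w$. This gives a Hamiltonian diffeomorphism of a small $z'$-ball that fixes $0$ and takes $\Sigma$ close to $w$. Using it to change the coordinates $z'$, we may assume that
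$$\big(\{(0,c)\}\times\Sigma\big)\cap E=\emptyset .$$
Choose a small open cube $V$ about $o$ such that $V+(\{(0,c)\}\times\Sigma)$ also misses $E$.

Let $a$ be the PL function on the mesh of size $r$ that equals
$$cx_1+\rho\sum_{i\ge2}\operatorname{dist}(x_i,2r\mathbb Z)$$
at the vertices with $|x_1|\le r$ and $|x'|_\infty\le1/2$, and vanishes at the other vertices. Put $e=\sigma_{a^\epsilon}$, where $\epsilon<r$. The map $e$ preserves $x$ and moves points by at most $C(|c|+\rho)$, so $e(V)$ stays in our Darboux cube. On $V\cap S$, it translates $y_1$ by $c$. For $i\ge2$ it translates $y_i$ by at most $\rho$, and by exactly $\pm\rho$ if $\operatorname{dist}(x_i,r\mathbb Z)\ge\epsilon$. Hence
$$z\in V,\quad \operatorname{dist}_\infty(x,r\mathbb Z^n)\ge\epsilon\quad\Longrightarrow\quad e(z)\notin E.\tag{4.1}$$

Now let $H\in C_c^\infty(V)$ and $\eta>0$. By Proposition 3.5(2), we can fix $r$ so that $\|e\|<\eta$ for every $\epsilon<r$. Since $p>1$ and $(1+s)p\le n$, points of $\mathbb R^n$ have zero $W^{1+s,p}$ capacity [AH]. That is, there are smooth functions equal to $1$ near a given point, with arbitrarily small support and norm. Using such functions of $x$, we find $H'\in C_c^\infty(V)$ that vanishes near $\{x\in r\mathbb Z^n\}$ and satisfies $\|H'-H\|_{W^{1+s,p}}<\eta$.

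For $\epsilon$ small enough, (4.1) and (2.4) give $e\phi_{H'}e^{-1}\in K$. Letting $\eta\to0$ and using (2.3), we obtain $\phi_H\in K$. Thus $G(V)\subset K$, which contradicts $o\in E$. ∎

We call a closed set *thin* if it lies in a finite union of smoothly embedded compact $(2n-1)$-discs.

**Corollary 4.2.** *Suppose $E(K)$ is nonempty and lies in a thin set $F$. Then there is an open set $W$ such that $E(K)\cap W=F\cap W$ is a nonempty smooth hypersurface.*

*Proof.* Fix finitely many discs covering $F$. Among the open sets $W$ meeting $E(K)$, choose one for which the number of these discs needed to cover $E(K)\cap W$ is least. This number is one, since otherwise we could remove a disc from $W$. Enlarge that disc slightly and shrink $W$. Lemma 4.1 then shows that $S=E(K)\cap W$ is a hypersurface.

Now consider each disc $D$ in turn. If $S\not\subset D$, remove $D$ from $W$. If $S\subset D$, then $S$ is open in $D$, and we remove the closed set $D\setminus S$. In either case $S$ remains nonempty, and at the end $F\cap W=S$. ∎

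### 4.2. Tame Elements and their Shadows

**Definition 4.3.** The group of *tame sequences* in $G$ is generated by the constant sequences and by the sequences $(\sigma_{a^{\epsilon}})_{\epsilon=2^{-k}}$, where $a$ is PL and $\overline{\mathbb A}$ is embedded in $M$ conformally symplectically.

Every tame sequence converges in $\hat G$. A *tame element* is such a limit together with its sequence.

Let $(g_k)$ be tame. Then there are a thin set $F$ and finitely many elements of $G$ with the following property, for a suitable normalization of the shifts. Every point outside $F$ has a neighborhood over which the action of $g_k$ on $\mathcal L$ is eventually independent of $k$, and agrees up to a shift with that of one of these elements. This holds for the generators, because $a^\epsilon=a$ away from the faces of the polytopes. It passes to products, because smooth maps preserve thinness.

We call the resulting map of $\mathcal L$ the *shadow* of the tame element. It is defined outside a thin set and up to one global shift. Taking shadows is a homomorphism. The same definitions apply in a Euclidean ball.

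We need the following form of the flexibility of isotropic arcs.

**Lemma 4.4.** *Let $D_\pm\subset M$ be disjoint smooth closed balls. Let $\alpha$ be an embedded arc that joins their boundaries, meets them transversally, and otherwise avoids them. Suppose that $\psi\in G$ acts trivially on $\mathcal L$ near $D_-\cup D_+$, up to one shift. Then there is $g\in G(M\setminus(D_-\cup D_+))$ such that $g\psi$ is the identity map near $\alpha$.*

*Proof.* Choose a framing of $\alpha$. By (2.6), we have $l*\alpha=l*(D\psi\circ\alpha)$. So $D\psi\circ\alpha$ is homotopic to $\alpha$ in $\operatorname{Fr}$, with fixed ends, by a homotopy of area zero.

Since $\dim M\ge4$, general position allows us to assume that the projected homotopy is an isotopy of arcs outside the balls, stationary near the ends. The frames give a homotopy of symplectic bundle maps $TM|_\alpha\to TM$ over this isotopy, from $D\psi$ to the identity. Since $\pi_2(\mathbb R^{2n}\setminus0)=0$, we can arrange that these maps extend the derivatives of the arcs.

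The relative Darboux–Weinstein theorem with parameters (see [MS, Ch. 3]) now gives symplectic germs $\psi_t$ along $D_-\cup\alpha\cup D_+$. They run from $\psi$ to the identity, and they are the identity near the balls. The set $D_-\cup\alpha\cup D_+$ is contractible, so $\psi_t=\phi_H^t\psi$ near it for some Hamiltonian $H$. We may take $H_t=0$ near $D_-$. Then $H_t$ is a constant $c(t)$ near $D_+$, and $\int_0^1c\,dt=0$ because the swept area is zero.

Let $\chi$ equal $0$ near $D_-$ and $1$ near $D_+$, and put $I(t)=\int_0^tc$. The path $\phi_\chi^{-I(t)}\phi_H^t$ has the same endpoint as $\phi_H^t$, and its Hamiltonian vanishes near both balls. It represents the required $g$. ∎

### 4.3. Elements with Trivial Shadow

**Theorem 4.5.** *A tame element with trivial shadow is central in $\hat G$.*

*Proof.* Let $\gamma=\lim\gamma_k$ be such an element, $F$ its thin set, and $K$ its centralizer. Then $E(K)\subset F$. By (2.4), it suffices to show that $E(K)$ is empty.

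Suppose not. By Corollary 4.2, there is a Darboux chart, extending to $\overline{\mathbb A}$, in which $F$ and $E(K)$ both equal $\{x_1=0\}$ near the origin. Choose $Q=[-\rho,\rho]^{2n}$ so small that this holds on $10Q$. We will show that $\gamma$ commutes with $G(\operatorname{int}Q)$, which is a contradiction. The idea is to pull the two halves of $Q$ apart and to show that the ribbon left between them plays no role.

Let $a$ be a PL function equal to $2\rho|x_1|$ for $|x|_\infty\le1/2$, and write $\sigma=\sigma_a=\lim\sigma_k$. Put
$$Q_\pm=(Q\cap\{\pm x_1\ge0\})\pm2\rho\,\partial_{y_1},\qquad N=Q\cap\{x_1=0\}.$$
The sets $Q_\pm$ are disjoint, and the ribbon $N$ joins them. For $f\in G(\operatorname{int}Q)$, the element $\sigma_kf\sigma_k^{-1}$ is eventually supported in any given neighborhood of $Q_-\cup N\cup Q_+$.

*Step 1: $\sigma f\sigma^{-1}$ commutes with $G(M\setminus(Q_-\cup Q_+))$.* The exceptional set of its centralizer lies in $Q_-\cup N\cup Q_+$. Put $W=\operatorname{int}(10Q)\setminus(Q_-\cup Q_+)$. The hypersurface $W\cap\{x_1=0\}$ is connected and is not contained in $N$. By Lemma 4.1, the exceptional set misses $W$. Now apply (2.4).

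*Step 2: $\sigma f\sigma^{-1}$ commutes with every $\psi\in G$ that acts trivially on $\mathcal L$ near $Q_-\cup Q_+$.* Enlarge $Q_\pm$ slightly to smooth convex balls $D_\pm$. For $w\in[-\rho,\rho]^{2n-2}$, apply Lemma 4.4 to the part of the segment $N_w=N\cap\{z'=w\}$ between these balls. We obtain $g_w$ such that $g_w\psi$ is the identity map near $Q_-\cup N_w\cup Q_+$.

Therefore $g_w\psi$ commutes with $\sigma f\sigma^{-1}$ whenever $f$ is supported where $z'$ is sufficiently close to $w$. By Step 1, $g_w$ commutes with these elements too, and hence so does $\psi$. The set of $f\in\hat G$ for which $\sigma f\sigma^{-1}$ commutes with $\psi$ is a closed subgroup. We have shown that its exceptional set misses $\operatorname{int}Q$, so (2.4) proves the claim.

*Step 3: conclusion.* Let $h_t$ be a Hamiltonian flow that, for small $t$, translates neighborhoods of $Q_\pm$ by $\pm t\,\partial_{x_1}$. For fixed small $t>0$ and large $k$, the sets $\sigma_k^{-1}h_t(Q_\pm)$ are fixed compact sets disjoint from $F$. So Step 2 applies to
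$$\psi=h_t^{-1}\sigma_k\gamma_k\sigma_k^{-1}h_t.$$
Let $k\to\infty$ and then $t\to0$. We find that $\sigma\gamma\sigma^{-1}$ commutes with $\sigma f\sigma^{-1}$, as required. ∎

## 5. Permutations of Cells

The *cost* of a map of $\mathcal L$ is the infimum of the norms of the tame elements that have it as their shadow. Cost is subadditive and invariant under inversion. In this section we bound the cost of permutations in stages: first one transposition, then all permutations within a cube, and finally permutations spread over $M$.

### 5.1. Transpositions

An *$r$-cell* in $\mathbb R^{2n}$ is a product $\Delta\times\Delta'$ of open top-dimensional simplices of the meshes of size $r$ in $x$ and in $y$. Up to translation there are $(n!)^2$ *types* of cells, and each lattice cube of side $r$ contains one cell of each type.

**Lemma 5.1.** *If $m\cdot n!$ divides $k$, then the number of $(r/k)$-cells of any given type in an $r$-cell is divisible by $m$.*

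*Proof.* The small simplices of a given type in a large simplex correspond to integer sequences $0\le j_1\le\dots\le j_n\le k-1$ with strict inequality at $e$ prescribed places, where $0\le e\le n-1$. There are $\binom{k+n-1-e}{n}$ of these. The $n$ consecutive factors in the numerator include $k$. ∎

Given disjoint sets $P,P'$ and a lift of a translation $P\to P'$, the associated *transposition* acts by this lift over $P$, by its inverse over $P'$, and trivially elsewhere.

**Lemma 5.2.** *Let $P$ be a $1$-cell and $v\in\mathbb Z^{2n}\setminus0$. Multiply the standard lift of $P\to P+v$ by $(t,k)$. The associated transposition is the shadow of a tame element of a ball depending only on $v$, and this element has norm at most $C_v(1+|t|+|k|)$.*

*Proof.* First take $(t,k)=0$. By Lemma 5.1, we can subdivide $P$ and group its subcells in pairs of the same type. It therefore suffices to realize the simultaneous transposition of two such subcells $P_1,P_3$ with $P_2=P_1+v$ and $P_4=P_3+v$.

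Write $P_1=\Delta\times\Delta'$, and choose a ball $D$ containing the closures of all four cells in its interior. Let $a(x)$ be a large multiple of the least barycentric coordinate on $\Delta$, extended by zero. Define $b(y)$ similarly on $\Delta'$. These Hamiltonians define shears $S_a$ and $S'_b$ of $\mathbb R^{2n}$, which act on $\mathcal L$ away from finitely many hyperplanes.

The supports of these two maps are $\Delta\times\mathbb R^n$ and $\mathbb R^n\times\Delta'$. They meet exactly in $P_1$, and both maps send $P_1$ outside $D$. Hence $c=[S_a,S'_b]$ is a $3$-cycle on three copies of $\mathcal L|_{P_1}$, lying over $P_1$, $S_aP_1$ and $S_b'P_1$.

There is a symplectic embedding $\overline{\mathbb A}\to\mathbb R^{2n}$ that is the identity near the origin. Composing it with a large dilation shows that $S_a$ agrees, on any prescribed ball, with the shadow of a tame element. The same holds for $S_b'$. So some tame element $w$ has a shadow that agrees with $c$ over $D$. For every smooth $h$ supported in $D$, the shadow of $[h,w]$ is then exactly $[h,c]$.

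Choose $h_i$, supported in $D$, translating $P_1$ to $P_i$. We arrange that $h_2h_1^{-1}$ and $h_4h_3^{-1}$ induce the standard lift on $P_1$ and on $P_3$. The maps
$$[h_i,c][h_j,c]^{-1}=(h_ich_i^{-1})(h_jch_j^{-1})^{-1}$$
are $3$-cycles involving $P_i$, $P_j$ and one fixed copy outside $D$. They generate the alternating group on these five copies, which contains the required double transposition.

Now let $(t,k)$ be arbitrary. If $|v|$ is large, conjugate by the flows of two Hamiltonians supported away from $P+v$. The first is constant near $P$. The second rotates a ball containing $P$ through $k$ full turns in the $z_1$-plane. With the appropriate signs, this changes the lift by $(t,k)$, at a cost of at most $C(|t|+|k|)$. For general $v$, use a distant third cell $P''$ and the identity
$$(P\,P')=(P\,P'')(P'\,P'')(P\,P'').\tag{5.1}$$
∎

Composing two transpositions with different lifts gives the map that shifts by $t$ over $P$ and by $-t$ over $P+v$. Taking products over the types gives the same statements for cubes.

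### 5.2. Sorting in a Cube

Fix a cube $\mathcal Q=[0,2^mr]^{2n}$, with $1\le2^mr<2$, well inside our large Darboux ball. Halve it repeatedly, using the coordinate directions in cyclic order, until cubes of side $r$ are reached. We call the pieces obtained after $k$ steps *bricks of depth $k$*. There are $2^k$ of them, and their diameter is comparable to $\ell_k=2^{-k/2n}$. Putting the lower half first at each step orders the $r$-cubes linearly.

**Lemma 5.3.** *Every permutation of the $r$-cubes of $\mathcal Q$ by translations has a lift of cost at most $C$. On each cube, this lift differs from the standard one by some $(t,0)$ with $|t|\le C$. The constant does not depend on $r$.*

*Proof.* Two bricks of depth $j$ inside a brick of depth $k$ can be transposed by $O(\ell_k/\ell_j)$ transpositions of adjacent bricks, using (5.1) along a chain. Each of these is a bounded product of rescaled copies of the elements of Lemma 5.2. We can do this for one pair in every brick of depth $k$ at once. By (2.2), the cost is at most
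$$C\,\frac{\ell_k}{\ell_j}\,\ell_j^{\,1-s+2n/p}\,2^{k/p}=C\,\ell_k^{1-s}\Big(\frac{\ell_j}{\ell_k}\Big)^{2n/p-s}.\tag{5.2}$$
The sum of these bounds over $j\ge k$ is at most $C\ell_k^{1-s}$.

Call a union $Y$ of $r$-cubes *$k$-sorted* if it meets each brick of depth $k$ in an initial segment. Suppose $Y$ is $(k+1)$-sorted. To make it $k$-sorted, it suffices to exchange two disjoint intervals of equal length in each brick of depth $k$, in any order.

Each interval is a union of bricks, with at most two of each depth. Starting with the largest bricks, pair bricks of equal depth from the two intervals as far as possible, and halve those that remain. At most one brick remains at each depth, since the smaller bricks of the other interval have total volume less than that of two bricks of this depth. We therefore use at most four pairs of each depth. By (5.2), the exchange costs at most $C\ell_k^{1-s}$.

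Starting from the greatest depth, it follows that any $Y$ can be made $k$-sorted at cost at most
$$C\sum_{j\ge k}\ell_j^{1-s}\le C\ell_k^{1-s},$$
by a permutation that preserves each brick of depth $k$.

Now suppose that every cube lies in the brick of depth $k$ containing its destination. Sort the set of cubes whose destination is in the first half of that brick. Then the same property holds at depth $k+1$. Summing over $k$ proves the bound on the cost.

Each cube undergoes translations of total length at most $C\sum_k\sum_{j\ge k}\ell_j\le C$. The lift used for a translation by $v$ is standard with respect to some origin at bounded distance, so it differs from the standard lift by $(O(|v|),0)$. A composition of standard lifts differs from the standard lift by the area of the resulting polygon, which is bounded. This proves the second statement. ∎

**Lemma 5.4.** *Let $f$ be a real function on the $r$-cubes of $\mathcal Q$, with mean zero and $|f|\le\Lambda$. The map that shifts by $f$ over $\mathcal Q$, and is trivial elsewhere, has cost at most $C(1+\Lambda)$.*

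*Proof.* After a conjugation given by Lemma 5.3, we may assume that $f$ is monotone. Expand it in the Haar basis,
$$f=\sum_Xc_X(1_{X^+}-1_{X^-}),$$
where $X^\pm$ are the halves of the brick $X$. Each $|c_X|$ is at most the oscillation of $f$ on $X$. By monotonicity, $\sum|c_X|\le2\Lambda$ at each depth. By Lemma 5.2 and (2.2), the terms of depth $k$ together cost at most
$$C\ell_k^{\,1-s+2n/p}\Big(\sum_X\big(1+|c_X|\ell_k^{-2}\big)^p\Big)^{1/p}\le C\ell_k^{1-s}+C\Lambda\,\ell_k^{\,2n/p-1-s}.$$
Both exponents are positive, so we can sum over $k$. ∎

### 5.3. Cells on the Manifold

Choose a smooth triangulation of $M$ in which each closed top-dimensional simplex $T_i$ lies in a Darboux chart $\kappa_i$. Choose one interior point on each facet. If $T_i$ and $T_j$ share this facet, modify $\kappa_j$ near the point so that $\kappa_i-\kappa_j$ is a constant rational vector on a small ball about it. We take these balls to be disjoint and to meet no other facet.

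Let $U_i$ be the union of $\operatorname{int}T_i$ and the balls on its facets, and put $U=\bigcup_iU_i$. Thus $U$ is connected, and its complement is the codimension-one skeleton with a hole in each facet.

From now on, $1/r$ is a multiple of a fixed, sufficiently divisible integer. An *$r$-cube of $U$* is the preimage under some $\kappa_i$ of a closed lattice cube of side $r$ contained in $\kappa_i(U_i)$. Since the transition maps are lattice translations, two such cubes either coincide or have disjoint interiors. Their cells and types are well defined.

**Definition 5.5.** Let $W_r$ be the group of maps of $\mathcal L$, defined outside thin sets, that permute the $r$-cells of $U$ by lifts of translations and are trivial elsewhere. A *swap* is a product of transpositions of pairwise disjoint pairs of cells.

If $U$ has $N$ cubes, then $W_r\cong(\Pi\wr S_N)^{(n!)^2}$. In particular, $W_r$ is virtually abelian. Multiplying the $N$ entries in $\Pi$, for each type, gives a homomorphism to $(\Pi^{\mathrm{ab}})^{(n!)^2}$. Let $W_r^0$ be its kernel.

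**Lemma 5.6.** *The group $W_r^0$ is generated by transpositions. Each of its elements is a product of at most $C$ swaps, with $C$ independent of $r$.*

*Proof.* Transpositions lie in $W^0_r$. We work with one type at a time. Every permutation is a product of two involutions, so two swaps reduce us to a diagonal element $(\pi_1,\dots,\pi_N)$.

Each of the elements $(a_1,a_1^{-1},a_3,a_3^{-1},\dots)$ and $(1,a_2,a_2^{-1},a_4,a_4^{-1},\dots)$ is a product of two swaps. Choosing $a_1,a_2,\dots$ successively, we reduce to $(1,\dots,1,\pi)$ with $\pi\in[\Pi,\Pi]$.

The center of $\Pi$ has finite index, so $[\Pi,\Pi]$ is finite by Schur's theorem. The identity $[(1,a^{-1},a),(b^{-1},1,b)]=(1,1,[a,b])$ now finishes the proof. ∎

It follows that $W_r^0\subset W^0_{r/k}$ for every $k\in\mathbb N$.

**Theorem 5.7.** *There is a constant $C_*$ such that every element of every $W_r^0$ has cost less than $C_*$.*

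*Proof.* By Lemma 5.6, it suffices to treat a swap. We first move it into $\mathcal Q$.

Choose $d>0$ such that $U_1$ contains three points at mutual distance at least $4d$. Cover each $\overline{U_i}$ by lattice cubes of a fixed small side $r_0$ in the chart $\kappa_i$, and call these *blocks*. We take $r_0/r$ to be an integer. Given any two blocks, there is a third at distance at least $d$ from both.

If $r_0$ is small enough, transitivity on germs and compactness give the following. For any two blocks at distance at least $d$, and any homotopy class of paths between them, some element of $G$ maps the blocks onto lattice cubes in $[0,1]^{2n}$. It acts on them by translations in the charts, and it maps the given class to that of a segment. Since $\pi_1(M)$ is finite, finitely many such elements suffice.

Split the swap according to the blocks containing its pairs of cells. Use (5.1) to pass through a distant third block. Then split according to the homotopy classes determined by the lifts, and conjugate by the elements just chosen. The number of factors is bounded. We are left with a swap in $[0,1]^{2n}$ whose lifts differ from the standard ones by elements $(t_\alpha,k_\alpha)\in\Pi_0$. By (2.5), we may take $|t_\alpha|\le C$.

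The integers $k_\alpha$ need not be bounded. However, subdividing the cells changes neither the swap nor these integers. We may therefore assume that
$$r^{1-s}\max_\alpha|k_\alpha|\le1.$$
After one more bounded splitting, all cells have the same type, so they lie in distinct cubes.

By Lemma 5.3, a conjugation of bounded cost makes the two cubes of each pair adjacent. Each lift then differs from the rescaled standard lift of Lemma 5.2 by $(t'_\alpha,k_\alpha)$, with $|t_\alpha'|\le C$. By Lemma 5.4, another conjugation of bounded cost removes all the $t'_\alpha$. Finally, by Lemma 5.2 and (2.2), the remaining swap has cost at most
$$Cr^{1-s+2n/p}\,(r^{-2n})^{1/p}\,\big(1+\max_\alpha|k_\alpha|\big)\le C.\qquad∎$$

## 6. The Diameter of the Hamiltonian Group

Let $\Gamma$ and $\Gamma^0$ be the groups of tame elements whose shadows lie in $\bigcup_rW_r$ and $\bigcup_rW_r^0$, respectively. By Theorems 4.5 and 5.7, each element of $\Gamma^0$ is the product of a central element and an element of norm less than $C_*$. Central factors cancel in a commutator, so
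$$\|[g,h]\|\le4C_*\qquad\text{for all }g,h\in\Gamma^0.\tag{6.1}$$
It remains to show that products of two such commutators are dense.

### 6.1. Density

**Proposition 6.1.** *The groups $\Gamma$ and $\Gamma^0$ are dense in $\hat G$.*

*Proof.* Let $K$ be the closure of $\Gamma$, and let $\mathfrak k$ be its Lie algebra. We first show that $\mathfrak k$ contains every function in $C_c^\infty(U)$ of mean zero.

Fix $o\in U_i$. Choose a small cube $D$ about $o$ in the chart $\kappa_i$, with closure in $U_i$. We may assume that, once centered at $o$, both the coordinates $(x,y)$ and the coordinates $(y,-x)$ on $D$ extend to embeddings of $\overline{\mathbb A}$. These give shears $\sigma_a$ and $\sigma'_b$ for functions $a(x)$ and $b(y)$. Let $a$ and $b$ be smooth and supported in the projections of $\frac1{10}D$. Let $h_\tau$ be a Hamiltonian flow supported in $\frac12D$, with velocity $\partial_{x_1}$ on $\frac13D$. Put
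$$c_\tau=\big[[\sigma_{\tau a},\sigma'_{\tau b}],h_\tau\big].$$

Take $\tau$ small and rational, and replace $\tau a$ and $\tau b$ by PL approximations with rational vertex values. The corresponding shears of $\mathbb R^{2n}$ permute the $r$-cells by lifts of translations, provided $1/r$ is sufficiently divisible. Their commutator $c$ acts trivially outside $\frac15D$. As in Lemma 5.2, the PL version of $c_\tau$ has shadow $c\,h_\tau c^{-1}h_\tau^{-1}$, which lies in $W_r$. By Proposition 3.5(3), $c_\tau\in K$. By continuity, this holds for all small $\tau$.

The smooth path $c_\tau$ agrees with $\phi_H^{\tau^3}$ up to $O(\tau^4)$, where
$$H=\pm\mathcal D\big(a(x)b(y)\big),\qquad \mathcal D=\partial_{x_1}\sum_j\partial_{x_j}\partial_{y_j}.$$
By Lemma 2.2(1), $H\in\mathfrak k$. A nonzero differential operator with constant coefficients is surjective on polynomials. Hence every polynomial agrees on $\frac1{20}D$ with an element of $\mathfrak k$.

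Apply the same argument with smaller supports. For each coordinate function, we obtain $H_0\in\mathfrak k$ that is supported in $\frac1{20}D$ and equals this coordinate on $\frac1{40}D$. Then $\{q,H_0\}\in\mathfrak k$ for every polynomial $q$, and by approximation for every smooth $q$. Thus $\mathfrak k$ contains all first partial derivatives of functions supported in $\frac1{40}D$. These span the functions of mean zero supported there. Since $U$ is connected, our first claim follows.

For Hamiltonian isotopies $f_t,g_t$ compactly supported in $U$, the path $[f_t,g_t]$ has a Hamiltonian of mean zero with compact support in $U$. Hence $K$ contains $[G(U),G(U)]$.

On the other hand, $G(U)$ is dense. Indeed, the exceptional set of its closure lies in $M\setminus U$. Each open facet has a hole, so by Lemma 4.1 the exceptional set lies in the codimension-two skeleton. By Corollary 4.2, it is empty.

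Lemma 2.2(3) now gives $K=\hat G$. Since $\Gamma^0$ contains $[\Gamma,\Gamma]$, it is dense as well. ∎

### 6.2. Products of Two Commutators

We use primes to denote commutator subgroups. Recall that stable commutator length vanishes on amenable groups [Ba]. That is, if $\Lambda$ is amenable and $w\in\Lambda'$, then $w^m$ is a product of $o(m)$ commutators.

We will cut every cell into $m$ parts, so that a permutation $w$ becomes $m$ parallel copies of itself. Up to one commutator, these copies can be traded for $w^m$. The commutators making up $w^m$ can then be distributed over the parts, where together they form a single commutator.

**Proposition 6.2.** *Every element of $(\Gamma^0)''$ is equal in $\hat G$ to a product of two commutators of elements of $\Gamma^0$.*

*Proof.* Write the element as $g(w)$, where $\mathbb F$ is a finitely generated free group, $g:\mathbb F\to\Gamma^0$ is a homomorphism, and $w\in\mathbb F''$. Taking shadows gives a homomorphism $\varrho:\mathbb F\to W_r^0$ for some $r$. Let $N$ be its kernel, and put $\Lambda=\mathbb F/[\mathbb F,N]$. By Theorem 4.5, $g$ induces a homomorphism $\Lambda\to\hat G$.

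The group $\Lambda$ is a central extension of a virtually abelian group. So $\Lambda$ and $\Lambda'$ are amenable, and for some $m$ we have
$$w^m=c_m\cdots c_1,\qquad c_j=[u_j,v_j],\qquad u_j,v_j\in\Lambda'.$$

By Lemma 5.1, we can divide each $r$-cell into $m$ parts, each a union of $r'$-cells, with the same number of $r'$-cells of each type in every part. We use the same division for all $r$-cells of a given type. Let $\varrho_j:\mathbb F\to W^0_{r'}$ act as $\varrho$ on the $j$th parts and trivially elsewhere.

In one $r$-cell of each type, permute the parts cyclically by a product of swaps with standard lifts. By (2.6), this map commutes with all lifts of the identity of that cell. It therefore extends to an element of $W^0_{r'}$ that commutes with $W_r$ and takes the $j$th parts to the $(j+1)$st. Let $\theta\in\Gamma^0$ have this shadow.

By Theorem 5.7, we can choose a homomorphism $h_1:\mathbb F\to\Gamma^0$ with shadow $\varrho_1$. For $j<m$ put $h_{j+1}=\theta h_j\theta^{-1}$, which has shadow $\varrho_{j+1}$. By Theorem 4.5, each $h_j$ induces a homomorphism $\Lambda\to\hat G$.

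For $i\ne j$, the commutator $[h_i(u),h_j(v)]$ is central. It is therefore multiplicative in $u$, and trivial for $u\in\Lambda'$. Hence
$$h(a_1,\dots,a_m)=h_1(a_1)\cdots h_m(a_m)$$
defines a homomorphism $(\Lambda')^m\to\hat G$. The homomorphisms $u\mapsto g(u)$ and $u\mapsto h(u,\dots,u)$ on $\Lambda'$ have the same shadows, so they agree modulo the center. They therefore agree on $\Lambda''$. In particular, $g(w)=h(w,\dots,w)$.

Put $d_j=w^j(c_j\cdots c_1)^{-1}$. Then $d_0=d_m=1$ and $d_jc_jd_{j-1}^{-1}=w$. Write $\mathbf d,\mathbf c,\mathbf u,\mathbf v$ for the $m$-tuples with entries $d_j,c_j,u_j,v_j$. Since $d_m=1$, we have $\theta h(\mathbf d)\theta^{-1}=h(1,d_1,\dots,d_{m-1})$. Thus
$$g(w)=h(\mathbf d)\,h(\mathbf c)\,\theta\,h(\mathbf d)^{-1}\theta^{-1}=\big[h(\mathbf d\mathbf u\mathbf d^{-1}),h(\mathbf d\mathbf v\mathbf d^{-1})\big]\,\big[h(\mathbf d),\theta\big].\qquad∎$$

### 6.3. The Main Result

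We can now prove part (1) of the theorem in the introduction, in a slightly stronger form.

**Theorem 6.3.** *Let $M^{2n}$ be a closed, connected symplectic manifold with finite fundamental group. Suppose that $0<s<1$, $1<p\le2$ and $(1+s)p\le n$. Then $\operatorname{Ham}(M)$ and its universal cover have finite diameter in the right-invariant $W^{s,p}$ metric.*

*Proof.* By Proposition 6.1 and Lemma 2.2(3), $(\Gamma^0)''$ is dense in $\hat G$. By Proposition 6.2 and (6.1), its elements have norm at most $8C_*$. The norm is continuous, so $\|g\|\le8C_*$ for every $g\in G$. ∎

## 7. Sharpness of the Hypotheses

We now drop Convention 2.1 and assume only that $s>0$ and $1<p\le2$. The first two obstructions are standard; for the second, compare [ER, BK].

**Proposition 7.1.** *If $s\ge1$ or $\pi_1(M)$ is infinite, then $\operatorname{Ham}(M)$ has infinite $W^{s,p}$ diameter.*

*Proof.* Along an isotopy, $\frac d{dt}\log\|D\phi_t\|\le|\nabla X_t|\circ\phi_t$. Since $\phi_t$ preserves volume, $\int_M\log\|D\phi_1\|$ is at most a constant times the $W^{1,1}$ length. This integral tends to infinity for the shears $\sigma_{ka}$ as $k\to\infty$, if $a\ne0$. This settles the case $s\ge1$.

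By Floer theory, the orbits of a Hamiltonian loop are contractible (see [MS]). So each $\phi\in\operatorname{Ham}(M)$ has a canonical lift to the universal cover of $M$. The mean displacement of this lift is at most a constant times the $L^1$ length of any path from the identity to $\phi$.

For each of finitely many generators of $\pi_1(M)$, choose a Hamiltonian isotopy that carries one small ball around this generator and returns it pointwise. Words in the resulting maps move a lift of the ball by arbitrary deck transformations. If $\pi_1(M)$ is infinite, their mean displacements are unbounded. ∎

For $\mathbb{CP}^n$ we use the homogenized spectral invariant $\zeta(H)$ of the fundamental class, defined for time-dependent Hamiltonians. By the work of Entov and Polterovich, it has the following properties.

- It is monotone in $H$, and $\zeta(H+c(t))=\zeta(H)+\int_0^1c\,dt$.
- If each $H_t$ has mean zero, then $\zeta(H)$ depends only on the time-one map in $\operatorname{Ham}(\mathbb{CP}^n)$ [EP1].
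- Let $L$ be the Clifford torus and $u\in U(n+1)$. Every autonomous $F$ satisfies $\min_{uL}F\le\zeta(F)\le\max_{uL}F$ [EP2].

**Proposition 7.2.** *If $(1+s)p>n$, then $\operatorname{Ham}(\mathbb{CP}^n)$ has infinite $W^{s,p}$ diameter.*

*Proof.* We may assume that $s<1$. Let $H$ have mean zero, and let $c(t)>\max_{uL}H_t$ be smooth. There is an autonomous $F$, vanishing on $uL$, with $H\le F+c$. Hence
$$\zeta(H)\le\int_0^1\max_{uL}H_t\,dt.$$

For $k=1,2$, the Haar measure on $U(n+1)$ satisfies
$$\int\|H_t\circ u\|^p_{W^{k,p}(L)}\,du\le C\|H_t\|^p_{W^{k,p}(\mathbb{CP}^n)}.$$
By interpolation, the same holds for $k=1+s$. Since $\dim L=n<(1+s)p$, the space $W^{1+s,p}(L)$ embeds in $C^0(L)$. Averaging over $u$ and using the Poincaré inequality, we obtain
$$\zeta(H)\le C\int_0^1\|X_{H_t}\|_{W^{s,p}}\,dt.$$

Finally, choose an autonomous $F$ of mean zero with $F=1$ on $L$. Then $\zeta(kF)=k$, so $\phi_F^k$ is at distance at least $k/C$ from the identity. ∎

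Theorem 6.3 and Propositions 7.1 and 7.2 together prove the theorem stated in the introduction.
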